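\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\db}{\bar\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Characteristic forms without structure equations]{Characteristic forms of complex Cartan geometries without structure equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
McKay showed that invariant polynomial relations among Atiyah classes pass from a homogeneous model to every holomorphic Cartan geometry with that model.
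We give a short proof, in which the exterior derivative of the Cartan connection is never computed.
It applies to all complex manifolds, to classes with values in vector bundles, and to Chern--Simons forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The main theorem of McKay \cite{McKayII} says that if the Atiyah classes of homogeneous vector bundles obey an invariant polynomial relation on a homogeneous space, then they obey it, in Dolbeault cohomology, on each holomorphic Cartan geometry modelled on that space.
He states this in words and applies it to two kinds of relation: those among the infinitesimal Atiyah forms of the model, and those in the Dolbeault cohomology of a flag variety.
Theorem~\ref{thm:main} below covers both, and in the second allows any homogeneous space of a reductive group.

The argument of \cite{McKayII}, like those of its predecessor \cite{McKayI} and its sequel \cite{McKayIII}, splits the structure equations into components and follows them through a smooth reduction of structure group.
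It builds Chern--Simons forms on the bundle of connections.
To treat relations that hold only up to exact terms, it introduces the trigraded Slov\'ak complex, and compares this with Dolbeault cohomology through a \v{C}ech version of that complex and theorems on Stein fibrations \cite{Buchdahl,MM}.
We need none of these apart from a smooth reduction.
The Atiyah form is the differential \(dp\) of a \emph{function} \(p\), whose values are projections of the Lie algebra of the model onto that of the stabilizer.
Applying \(p\) to the Cartan connection \(\omega\) gives an ordinary connection, and since \(\omega\) is holomorphic,
\[
\db(p\,\omega)=\db p\wedge\omega .
\]
So the Atiyah class is pulled back from a space that depends only on the model, and relations pull back with it.
The whole proof is section~\ref{sec:proof}; the later sections are applications.

The ingredients have precedents.
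That \(\omega\) identifies the Atiyah sequence with an associated sequence of bundles is standard \cite{BD}.
The coboundary of a projection is a familiar obstruction to invariant connections; see \cite{CSX} example 2.10 and \cite{Weingart}.
Pulling back invariant forms by a reduction is how Kamber and Tondeur \cite{KT} construct characteristic classes.
Keeping the antiholomorphic part of such a pullback is the idea of \cite{EGW} and of the Dolbeault map of \cite{McKayII} \S10.
Averaging over a compact form appears in \cite{McKayI}.
Our contribution is to combine these so that the structure equations drop out.

\section{Holomorphic Cartan geometries}
\subsection{Notation}
Manifolds are paracompact, and modules are holomorphic and of finite dimension.
Throughout, \(G\) is a complex Lie group, \(H\) is a closed complex subgroup, \(X=G/H\), and \(\h\subseteq\g\) are the Lie algebras.
We call \(G\) \emph{reductive} if it is the complexification of a compact group \(K\); polar decomposition then makes \(G/K\) diffeomorphic to a Euclidean space.
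We use one fact from topology: a smooth fiber bundle whose fiber is diffeomorphic to a Euclidean space has a smooth section, which can be prescribed on a closed subset (\cite{KN} chapter I, theorem 5.7).

\subsection{Cartan geometries}
A \emph{holomorphic \((X,G)\)-geometry} on a complex manifold \(M\) is a holomorphic principal right \(H\)-bundle \(E\to M\) with a holomorphic \(\g\)-valued \(1\)-form \(\omega\), which is an isomorphism on each tangent space, restricts to \(h^{-1}dh\) on each fiber, and satisfies \(r_h^*\omega=\Ad_h^{-1}\omega\).
The \emph{model} is \(G\to X\) with \(\omega=g^{-1}dg\).
An \(H\)-module \(W\) gives a vector bundle \(\bm W=E\times^HW\).
The form \(\omega\) identifies \(TM\) with the bundle of \(\g/\h\), and so identifies \(T^*M\otimes\ad E\) with the bundle \(\bm A\) of
\[
A=\Hom(\g/\h,\h)\subseteq\Hom(\g,\h).
\]

\subsection{Invariant polynomials}
The \emph{Atiyah class} \(\at E\in H^1(M,\bm A)\) is the Dolbeault class of \(\db\theta\), for any smooth connection form \(\theta\) of type \((1,0)\) on \(E\) \cite{Atiyah}.
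An \emph{invariant polynomial} of degree \(k\ge1\) is a morphism of \(H\)-modules \(f\colon A^{\otimes k}\to W\).
For an \(A\)-valued \(1\)-form \(\alpha\), write \(f(\alpha)\) for the \(W\)-valued \(k\)-form \(f(\alpha\wedge\dots\wedge\alpha)\).
This defines
\[
f(\at E)\in H^k(M,\bm W).
\]

Every expression made from Atiyah classes of homogeneous bundles, using products and \(G\)-invariant bundle maps, is a sum of terms of this form.
Indeed, the Atiyah class of \(\bm V\) is the image of \(\at E\) under \(\h\to\operatorname{End}V\), and invariant bundle maps over \(X\) are morphisms of \(H\)-modules.
Polynomials of degree \(k\) in Chern classes have \(W=\Lambda^k(\g/\h)^*\).
The ``ghost'' bundles of \cite{McKayII} are included too: their Atiyah classes are by definition the images of \(\at E\) under quotient maps \(\h\to\rho(\h)\).

\subsection{Langlands decompositions}
Following \cite{McKayII}, a \emph{Langlands decomposition} consists of a splitting \(H=G_0\ltimes G_+\) into closed complex subgroups, with \(G_0\) reductive and \(G_+\) connected, simply connected and solvable, together with a \(G_0\)-invariant complement \(\g_-\) to \(\h\) in \(\g\).
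Such a group \(G_+\) is diffeomorphic to a Euclidean space (\cite{HN} theorem 14.3.8).
Let \(p_0\colon\g\to\h\) be the projection along \(\g_-\), and let
\[
C^r(W)=(\Lambda^r\g_+^*\otimes W)^{G_0},
\]
with the Chevalley--Eilenberg differential of \(\g_+\).
The \emph{Atiyah form} \(a\in C^1(A)\) is
\[
a(x,y)=-p_0[x,y],\qquad x\in\g_+,\ y\in\g_-\cong\g/\h .
\]
Its \(\g_0\)-component \(\underline a\) is the Atiyah form of \cite{McKayII} \S2.6.

\begin{theorem}\label{thm:main}
Let \(f\colon A^{\otimes k}\to W\) be an invariant polynomial which is a relation on the model, in either of the following senses:
\begin{enumerate}
\item[(a)] the model has a Langlands decomposition, and \(f(a)\) is zero, or more generally a coboundary, in \(C^k(W)\);
\item[(b)] \(G\) is reductive, and \(f(\at G)=0\) in \(H^k(X,\bm W)\).
\end{enumerate}
Then \(f(\at E)=0\) in \(H^k(M,\bm W)\) for every holomorphic \((X,G)\)-geometry \(E\to M\).
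\end{theorem}

The manifold \(M\) need not be compact or K\"ahler.
Section~\ref{sec:hopf} shows that (b) cannot be extended to all \(G\).

\section{Characteristic classes}\label{sec:proof}
\subsection{The Dolbeault map}
Let \(H\) act on the left on a smooth manifold \(Z\).
Each \(v\in\h\) generates a real vector field \(v_Z\); let \(\bar v\) be the complex vector field \(v_Z+i\,(iv)_Z\).
A \emph{cochain} on \(Z\) is a smooth \(W\)-valued form \(\beta\) with
\[
h^*\beta=\rho_W(h)\beta,\qquad \bar v\hook\beta=0\qquad(h\in H,\ v\in\h).
\]
As \(W\) is holomorphic, the first equation gives \(\mathcal L_{\bar v}\beta=0\).
So, by Cartan's formula, \(d\beta\) is again a cochain.

Let \(H\) act on \(E\) on the left, by \(h\cdot e=eh^{-1}\).
The fields \(\bar v\) on \(E\) span the vertical \((0,1)\)-vectors.
Hence the cochains of type \((0,r)\) on \(E\) are exactly the \(\bm W\)-valued \((0,r)\)-forms on \(M\).

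\begin{lemma}\label{lem:map}
Let \(u\colon E\to Z\) be smooth and equivariant.
Then \(\chi(\beta)=(u^*\beta)^{0,r}\) takes cochains of degree \(r\) on \(Z\) to \(\bm W\)-valued \((0,r)\)-forms on \(M\).
It commutes with wedge products and module morphisms, and \(\db\chi=\chi d\).
\end{lemma}
\begin{proof}
By equivariance, \(u^*\beta\) is a cochain on \(E\).
So is its \((0,r)\)-part, because \(H\) acts holomorphically on \(E\) and \(\bar v\) has type \((0,1)\).
On any complex manifold, passing from \(r\)-forms to their \((0,r)\)-parts respects products and turns \(d\) into \(\db\).
\end{proof}

\subsection{The Atiyah class}
A \emph{projection field} on \(Z\) is a smooth equivariant map \(p\colon Z\to\Hom(\g,\h)\) whose values restrict to the identity on \(\h\).
Differences of such values lie in \(A\), so \(dp\) is an \(A\)-valued cochain.

\begin{lemma}\label{lem:atiyah}
The form \(\chi(dp)\) represents \(\at E\).
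\end{lemma}
\begin{proof}
Let \(P=p\circ u\).
The \(\h\)-valued \((1,0)\)-form \(\theta=P\omega\) is equivariant, since \(P\) and \(\omega\) are.
It agrees with \(\omega\) on the fibers, since \(P\) is the identity on \(\h\).
So it is a connection form.
Because \(\omega\) is holomorphic,
\(\db\theta=\db P\wedge\omega=\chi(dp)\wedge\omega\).
\end{proof}

If \(Z\) is diffeomorphic to a Euclidean space, then \(u\) exists, being a section of \(E\times^HZ\to M\).
If also \(f(dp)=d\beta\) for a cochain \(\beta\), then by the two lemmas \(f(\at E)\) is represented by
\begin{equation}\label{eq:key}
f(\chi(dp))=\chi(f(dp))=\db\chi(\beta),
\end{equation}
and so vanishes.
It remains to choose \(Z\) and \(p\).

\subsection{Proof of theorem~\ref{thm:main}(a)}
Let \(Z=H/G_0\cong G_+\), and \(p(hG_0)=\Ad_h\circ\,p_0\circ\Ad_h^{-1}\).
The fields \(\bar v\) span the \((0,1)\)-vectors of \(Z\), so the cochains are the equivariant \((r,0)\)-forms.
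Evaluation at \(1\in G_+\) identifies them with \(C^r(W)\), and identifies \(d\) with the Chevalley--Eilenberg differential \cite{CE}.
At that point, for \(x\in\g_+\) and \(y\in\g_-\),
\[
dp(x)y=[x,p_0y]-p_0[x,y]=a(x,y).
\]
So \(f(dp)=f(a)\) is a coboundary, and \eqref{eq:key} applies.
\qed

\subsection{Proof of theorem~\ref{thm:main}(b)}
Let \(Z=G/K\).
Fix a \(K\)-invariant Hermitian inner product on \(\g\), and let \(p(gK)\) be the orthogonal projection onto \(\h\) for the inner product \(\langle\Ad_g^{-1}\cdot,\Ad_g^{-1}\cdot\rangle\).
This is a projection field.
We show that \(f(dp)\) is a coboundary by applying the lemmas to the model, with \(u(g)=g^{-1}K\).

The fibers of this \(u\) are the cosets \(Kg\), which are totally real and of half the real dimension of \(G\).
So \(u'\) maps \(T^{0,1}_gG\) isomorphically onto \(T_{u(g)}Z\otimes\C\).
Therefore \(\beta\mapsto(u^*\beta)^{0,r}\) is a bijection from all \(W\)-valued \(r\)-forms on \(Z\) to the left \(K\)-invariant \(W\)-valued \((0,r)\)-forms on \(G\).
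It commutes with the action of \(H\) and with \(\bar v\hook{}\).
Thus \(\chi\) is a bijection from the cochains on \(Z\) to the \(K\)-invariant \(\bm W\)-valued \((0,r)\)-forms on \(X\).

By hypothesis \(\chi(f(dp))=\db\eta\) on \(X\).
Averaging over \(K\), we can make \(\eta\) invariant, so \(\eta=\chi(\beta)\) for a cochain \(\beta\).
As \(\chi\) is injective, \(f(dp)=d\beta\).
Now \eqref{eq:key} applies to every \((X,G)\)-geometry.
\qed

\begin{example}\label{ex:tractor}
The \(0\)-cochain \(p-I\) takes values in \(\Hom(\g/\h,\g)\), and \(dp=d(p-I)\).
So \(\at E\) vanishes once \(\h\) is included in \(\g\).
In particular \(\g\)-modules have zero Atiyah class, as in \cite{McKayII} theorem 3.6.
\end{example}

\section{Chern--Simons forms}
Secondary invariants need only a different module \(W\).
Fix a Langlands decomposition, with \(Z,p,u,\theta\) as in case (a), and let \(\underline E=E/G_+\), a principal \(G_0\)-bundle.
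The spaces
\[
B^{m,r}=C^r(\Lambda^m(\g/\g_+)^*)
\]
make up the \(G_0\)-invariant part of the exterior algebra on \(\g_+^*\oplus(\g/\g_+)^*\), a differential graded algebra.
We write the factors from \(\g_+^*\) on the left.
For \(\beta\in B^{m,r}\), insert \(\omega\) into the \(m\) slots of \(\chi(\beta)\).
The resulting \((m,r)\)-form on \(E\) is \(H\)-invariant and vanishes on vectors tangent to \(G_+\)-orbits, so it descends to a \(G_0\)-invariant form \(\hat\chi(\beta)\) on \(\underline E\).
By lemma~\ref{lem:map} and the holomorphy of \(\omega\), the map \(\hat\chi\) is multiplicative and \(\db\hat\chi=\hat\chi d\).

Let \(\underline p\) and \(\underline\theta\) be the images of \(p\) and \(\theta\) in \(\h/\g_+=\g_0\).
Then \(\underline\theta\) is a connection on \(\underline E\), and \(d\underline p=\underline a\).
For a \(G_0\)-invariant polynomial \(\phi\) of degree \(k\) on \(\g_0\), polarized, set
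\[
\phi(a)=\phi(\underline a,\dots,\underline a)\in B^{k,k},\qquad
T_\phi=\phi(\underline p,\underline a,\dots,\underline a)\in B^{k,k-1},
\]
so that \(dT_\phi=\phi(a)\).

\begin{proposition}\label{prop:cs}
The forms \(\hat\chi(\phi(a))\) and \(\hat\chi(T_\phi)\) are the \((k,k)\)-part of the Chern--Weil form and the \((k,k-1)\)-part of the Chern--Simons form of \(\underline\theta\).
A polynomial identity among the \(\phi(a)\) and \(T_\phi\), valid modulo coboundaries, therefore holds for these forms modulo \(\db\) of invariant forms on \(\underline E\).
If \(\phi(a)=0\), then \(\hat\chi(T_\phi)\) is \(\db\)-closed and its class does not depend on \(u\).
\end{proposition}
\begin{proof}
As in lemma~\ref{lem:atiyah}, \(\underline p\) maps to \(\underline\theta\) and \(\underline a\) maps to \(\db\underline\theta\).
The curvature \(\Theta\) of \(\underline\theta\) is \(\db\underline\theta\) plus a \((2,0)\)-form.
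The Chern--Simons form \cite{CS} is \(\phi(\underline\theta,\Theta,\dots,\Theta)\), plus terms in which some copies of \(\Theta\) are replaced by the \((2,0)\)-form \([\underline\theta,\underline\theta]\).
Comparing types proves the first statement, and the second follows.

Any two choices \(u_0,u_1\) are joined by a smooth equivariant homotopy \(U\).
For a closed cochain \(\beta\) of degree \(r\), the form \(\eta=\int_0^1\partial_t\hook U^*\beta\,dt\) is a cochain on \(E\) with \(d\eta=u_1^*\beta-u_0^*\beta\).
Take \((0,r)\)-parts.
\end{proof}

\section{Example: projective connections}
For \(X=\mathbb P^n\) and \(G=\mathrm{PSL}_{n+1}\), identify \(\g_-=\C^n\), \(\g_+=\C^{n*}\) and \(\g_0=\mathfrak{gl}(\g_-)\).
A matrix commutator gives
\[
a(x,y)z=(x\cdot y)z+(x\cdot z)y.
\]
Hence \((n+1)\,a(x,y)z=(\tr a(x,y))z+(\tr a(x,z))y\).
By theorem~\ref{thm:main}(a), the Atiyah class of \(TM\) satisfies the same equation, which is the identity of Molzon and Mortensen \cite{Molzon}.

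In the exterior algebra, \(a=\sigma I+N\), where \(\sigma=\sum x_k\wedge y^k\) and \(N^i_j=x_j\wedge y^i\).
Since \(N^2=-\sigma N\), we get \(a^j=\sigma^{j-1}a\), while \(\tr a=(n+1)\sigma\).
So the polynomials \(\phi_j(\xi)=\tr\xi^j-(n+1)^{1-j}(\tr\xi)^j\), \(j\ge2\), satisfy
\[
\phi_j(a)=0,\qquad T_{\phi_j}=\sigma^{j-2}\,T_{\phi_2}.
\]
These are the Chern class and Chern--Simons relations of \cite{McKayII} \S4.

\section{Homogeneous examples}
\subsection{Hirzebruch proportionality}
\begin{corollary}[\cite{McKayII} \S13]
Let \(G\) be connected and semisimple, and let \(X\) be a flag variety of \(G\).
On a compact complex manifold \(M\) with a holomorphic \((X,G)\)-geometry, the Chern numbers of the associated bundles are one fixed multiple of those on \(X\).
\end{corollary}
\begin{proof}
Let \(n=\dim X\).
The functionals \(\int_X\) and \(\int_M\) are linear on the polynomials of degree \(n\) in Chern classes.
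Since integration identifies \(H^{n,n}(X)\) with \(\C\), theorem~\ref{thm:main}(b) puts the kernel of the first inside the kernel of the second.
\end{proof}

\subsection{A model which is not reductive}\label{sec:hopf}
Let \(G\) be the group of maps
\[
(z,w)\mapsto(\lambda z+b,\ \lambda^2w+q(z)),\qquad\lambda\ne0,\quad\deg q\le2,
\]
of \(X=\C^2\).
All Atiyah classes vanish in the Dolbeault cohomology of \(X\).
The element \(\gamma(z,w)=(z/2,\,w/4+z^2)\) gives a Hopf surface \(M=(\C^2-0)/\langle\gamma\rangle\) with a flat \((X,G)\)-geometry; compare \cite{MP}.
It is known \cite{IKO} that \(TM\) has no holomorphic connection.
Indeed, such a connection would lift to \(\C^2-0\) and extend over \(0\) by Hartogs's theorem, and its invariance under \(\gamma\) would force
\[
\tfrac14\Gamma^w_{zz}(0)=\tfrac14\Gamma^w_{zz}(0)+2.
\]
So \(TM\) has nonzero Atiyah class.
For general \(G\), then, it is not enough that a relation hold in the ordinary cohomology of \(X\); it must hold invariantly, as in (a).

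\section{Example: Cartan's five variables}
Let \(X\) be the \(5\)-dimensional quadric and \(G=G_2\), the model for generic plane fields on \(5\)-folds.
The next result is proved in \cite{McKayII} \S14, where the Chern--Simons primitive is a table of some thirty terms.
We obtain a primitive from the classical device for transgressing a product \cite{HCartan}.

\begin{theorem}
On any complex manifold with a holomorphic \((X,G_2)\)-geometry, the class \(s=c_1(TM)/5\) satisfies
\[
c(TM)=1+5s+11s^2+13s^3+9s^4+3s^5
\]
in Dolbeault cohomology.
The Chern--Simons class of \(c_5-3(c_1/5)^5\) vanishes.
\end{theorem}
\begin{proof}
By homogeneity we can omit the factors \(i/2\pi\).
Here \(\g_0=\mathfrak{gl}_2\), the weights of \(\g/\h\) are \(x,\,y,\,x+y,\,2x+y,\,x+2y\), and the roots are \(\pm\) these and \(\pm(x-y)\).
With \(s=x+y\) and \(t=xy\), the total Chern polynomial is
\[
(1+s+t)(1+s)(1+3s+2s^2+t).
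\]
Let \(\kappa\) be the Killing form divided by \(16\).
It pairs \(\g_+\) trivially with \(\h\), and on \(\g_0\) it is \(s^2-t\).
By example~\ref{ex:tractor}, \(\kappa(a)=d\beta\), where
\[
\beta=\kappa(p-I,a)\in C^1(\Lambda^2(\g/\h)^*).
\]
So theorem~\ref{thm:main}(a) lets us set \(t=s^2\), which gives the formula for \(c(TM)\).

Next, \(\phi=c_5-3s^5\) factors as \(\psi\kappa\), with \(\psi=-s(t+3s^2)\).
The product \(\psi(a)\beta\) is a \(G_0\)-invariant element of \(\Lambda^4\g_+^*\otimes\Lambda^5\g_-^*\cong\g_+\), so it is zero.
Thus \(\phi(a)=d(\psi(a)\beta)=0\).
The Leibniz rule gives \(5T_\phi=2\psi(a)T_\kappa+3T_\psi\kappa(a)\), and so
\[
T_\phi=d\left(T_\psi\wedge\left(\tfrac25T_\kappa-\beta\right)\right).
\]
Apply proposition~\ref{prop:cs}.
\end{proof}

\section{Conclusion}
The transfer of relations from the model rests on three properties of the Cartan connection: it is holomorphic, it is equivariant, and it is the Maurer--Cartan form on the fibers.
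Its curvature never appears.
We have not reproved the general theory of Slov\'ak cohomology in \cite{McKayII}, which the transfer does not require.
That theory was designed with residues of meromorphic geometries in mind, and it would be interesting to know whether the map \(\chi\) is enough to compute them.

\end{document}
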